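# An SYK Hamiltonian for Yang-Baxter deformed AdS₂ and its spectrum to all orders in 1/J

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Yang-Baxter (YB) deformed $AdS_2$ metric and dilaton form the bi-local geometry of a large $q$ SYK model with $q$-body and $2q$-body interactions. The identification holds at every temperature, and the YB parameter $\eta$ is the ratio of the two couplings. At zero temperature we determine every discrete level of the ladder kernel, together with the bi-local propagator, exactly in $\eta$ and to all orders in $1/J$. The strong coupling series converge, and the YB shift has a definite sign at every level and frequency. We also obtain the $1/J^2$ shift of all discrete levels at finite $q$, and an exact equation for the Lyapunov exponents at every temperature.

## 1 Overview and Motivation

The SYK model [1–3] is solvable at large $N$, and its collective excitations can be viewed as fields on a two dimensional space of pairs of times [4]. Its spectrum can also be organised as a Kaluza-Klein (KK) tower over $AdS_2$ [5]. It is natural to ask what becomes of this picture when $AdS_2$ is deformed. Kyono, Okumura and Yoshida [6] embedded the Yang-Baxter (YB) deformations of $AdS_2$ in a deformed Almheiri-Polchinski (AP) model, and left the dual quantum mechanics as an open problem.

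Lala and Roychowdhury [7] approached this problem from the bulk. They argued that the deformation first affects the spectrum at order $1/J^2$, estimated that correction for the zero mode, and proposed a rescaling of the bi-local field to account for it. Roychowdhury [8] extended the bulk calculation to large $q$, again at order $1/J^2$. Neither work gives a deformed Hamiltonian.

Sums of SYK Hamiltonians have been studied separately as models of renormalisation group flow. For $q$-body and $2q$-body terms at large $q$, the saddle point and thermodynamics are known [9, 10]. The Lyapunov exponent is known numerically and to first order near the two fixed points [9, 11]. The large $q$ four point function is known exactly for the undeformed model [12].

The purpose of this paper is to connect these two lines of work and solve the resulting spectral problem. We identify the saddle of [9] with the YB background, and find a fluctuation of it that is exactly the zero mode scalar considered in [7]. We then replace the second order estimate by an exact quantisation condition for all discrete levels. At fixed specific heat, $\eta$ does first appear at order $1/J^2$, as argued in [7]. However, the shift is analytic in $\eta^2$ and has the opposite sign to the one reported there.

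Our starting point is the usual collective action, with $N\to\infty$ taken first and $q\to\infty$ second. No further approximation is made, except in section 4.1, which treats finite $q$ by conformal perturbation theory.

Section 2 introduces the Hamiltonian and its geometry. Section 3 derives the spectrum and the Green's functions. Section 4 deals with finite $q$ and finite temperature, and section 5 concludes. Two appendices contain the convergence proofs.

## 2 YB deformations and the SYK model

### 2.1 The deformed AP model

The vacuum solutions of [6] include the family

$$
ds_\eta^2=\frac{1}{1-\eta^2(X\!\cdot\!P)^2}\,\frac{-dT^2+dZ^2}{Z^2},\qquad
\Phi^2=1+\frac1\eta\,\mathrm{artanh}(\eta X\!\cdot\!P),
\tag{2.1}
$$

where $X\!\cdot\!P=[\alpha+\gamma(Z^2-T^2)]/Z$. The underlying $r$-matrix solves the classical YB equation with constant $c=-\alpha\gamma$. The case $c=0$ is the homogeneous equation used in [7, 8], and $c>0$ is the modified equation of non-split type.

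Put $\gamma=-\alpha\Omega^2/4$, so that $4c=\alpha^2\Omega^2$. Introduce the coordinates $T\pm Z=(2/\Omega)\tan(\Omega y_\pm/2)$ and $y=y_+-y_-$. Then

$$
ds_\eta^2=\frac{-\Omega^2\,dy_+dy_-}{\sin^2\frac{\Omega y}{2}-4c\eta^2\cos^2\frac{\Omega y}{2}},\qquad
X\!\cdot\!P=\alpha\Omega\cot\frac{\Omega y}{2}.
\tag{2.2}
$$

### 2.2 A microscopic Hamiltonian

Take two flavours $A=1,2$ of $N$ Majorana fermions, with $\{\chi^A_i,\chi^B_j\}=\delta^{AB}\delta_{ij}$. For even $q$ and $I=(i_1<\dots<i_q)$, write $\chi^A_I=i^{q/2}\chi^A_{i_1}\cdots\chi^A_{i_q}$. We consider

$$
H=\sum_{A,I}j^A_I\,\chi^A_I+\sum_{I,L}\tilde j_{IL}\,\chi^1_I\chi^2_L .
\tag{2.3}
$$

The couplings are independent centred Gaussians with

$$
\langle j^2\rangle=\frac{2^{q-1}(q-1)!\,\mathcal J^2}{qN^{q-1}},\qquad
\langle\tilde j^2\rangle=\frac{4^q\,[(q-1)!]^2\,\eta^2\mathcal J^2}{N^{2q-1}} .
$$

Related coupled models, with marginal couplings between the flavours, appear in [13]. Here that coupling is irrelevant. The disorder average gives the self energy

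$$
\Sigma_1=\frac{\mathcal J^2}{q}(2G_1)^{q-1}\left[1+2\eta^2(2G_2)^q\right],
\tag{2.4}
$$

and similarly for $\Sigma_2$. Set $\tau=t_1-t_2$ and $G_A=\frac12\mathrm{sgn}(\tau)(1+g_A/q)$. The large $q$ action of [9], applied to each flavour, is

$$
S=\frac{N}{4q^2}\int dt_1dt_2\left[\frac14\sum_A\partial_1g_A\,\partial_2g_A-\mathcal J^2\left(e^{g_1}+e^{g_2}+2\eta^2e^{g_1+g_2}\right)\right].
\tag{2.5}
$$

The flavour symmetric saddle obeys

$$
g''=2\mathcal J^2\left(e^g+2\eta^2e^{2g}\right),\qquad g(0)=g(\beta)=0 .
\tag{2.6}
$$

This is also the saddle point equation of the one flavour model of [9]. Its solution, found there, can be written as

$$
e^g=\frac{\Omega^2}{2\mathcal J^2}\,\frac{b}{b-\cos\Omega(\tau+y_0)},\qquad
b=\frac{1}{\sqrt{1+\xi}},\qquad \xi=\frac{\eta^2\Omega^2}{\mathcal J^2}.
\tag{2.7}
$$

Here $y_0=\pi/\Omega-\beta/2$, and $\Omega$ is fixed by $\cos\Omega y_0=b\,(1-\Omega^2/2\mathcal J^2)$. One checks (2.7) against the first integral $g'^2=4\mathcal J^2(e^g+\eta^2e^{2g})-\Omega^2$.

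At zero temperature $\Omega\to0$, and

$$
\mathcal J^2e^g=\frac1{z^2-a^2},\qquad z=\tau+z_0,\qquad a=\frac\eta{\mathcal J},\qquad z_0=\frac{\sqrt{1+\eta^2}}{\mathcal J}.
\tag{2.8}
$$

The entropy per flavour is $\frac N2\log2-N(\beta\Omega)^2/16q^2$ [9]. Its term linear in temperature is $N\pi^2z_0/q^2\beta$. Fixing the low temperature specific heat therefore means fixing $z_0$.

### 2.3 Bi-local geometry

We now compare (2.7) with (2.2). Choose

$$
y_+=t_1+\frac{y_0}2,\qquad y_-=t_2-\frac{y_0}2,\qquad \alpha=\frac{b}{(1+b)\mathcal J}.
$$

Then $4c\eta^2=(1-b)/(1+b)$, and hence

$$
b-\cos\Omega y=(1+b)\left(\sin^2\tfrac{\Omega y}2-4c\eta^2\cos^2\tfrac{\Omega y}2\right).
$$

Differentiating the dilaton in (2.1) gives $\partial_y\Phi^2=-\mathcal Je^g$, and $\Phi^2=1$ at $\tau=\beta/2$. We conclude that, for all $\beta$, $\mathcal J$ and $\eta$,

$$
\boxed{\;-4\mathcal J^2e^{g}\,dt_1dt_2=(1-4c\eta^2)\,ds^2_\eta,\qquad
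\Phi^2=1+\mathcal J\int_\tau^{\beta/2}e^{g}\,d\tau' .\;}
\tag{2.9}
$$

The ground state corresponds to the homogeneous YB equation, with $\alpha=1/2\mathcal J$. Thermal states correspond to the modified equation. The line of coincident times lies at $z=z_0>a$, so the naked singularity at $z=a$ is outside the physical region.

The interaction orders in this construction are forced. A general large $q$ mixture obeys $g''=F(g)$, where $F$ is the Laplace transform of the distribution of interaction orders [9]. If $e^g\propto1/(z^2-a^2)$, then $F$ is a combination of $e^g$ and $e^{2g}$ for all $g<0$. Only the orders $q$ and $2q$ can therefore occur.

## 3 The deformed spectrum

In this section we work at zero temperature and diagonalise the fluctuations around (2.8).

### 3.1 Collective field excitations

Write $g_{1,2}=g+(\varphi_+\pm\varphi_-)/\sqrt2$ and $t=(t_1+t_2)/2$. Expanding (2.5) to second order gives

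$$
S^{(2)}=\frac N{8q^2}\sum_\pm\int dt\int_0^\infty d\tau\;\varphi_\pm\left(\partial_\tau^2-\tfrac14\partial_t^2-2U_\sigma\right)\varphi_\pm ,
\tag{3.1}
$$

$$
U_\sigma=\frac1{z^2-a^2}+\frac{\sigma a^2}{(z^2-a^2)^2},\qquad
\sigma=\begin{cases}4&\text{for }\varphi_+,\\ 0&\text{for }\varphi_-.\end{cases}
\tag{3.2}
$$

Thus $\varphi_-$ is a minimally coupled scalar of mass squared $2=(3/2)^2-1/4$ on the deformed background. This is the lowest field in section 4.2 of [7], now derived from a Hamiltonian. The field $\varphi_+$, which is also the fluctuation of the one flavour model, has mass squared $2-2(R+2)$. Here $R=-2(z^2+a^2)/(z^2-a^2)$ is the curvature.

Fix a frequency $\omega\ne0$ conjugate to $t$, and define

$$
\kappa=\frac{|\omega|}2,\qquad x=\kappa z_0,\qquad \rho=\frac a{z_0}=\frac\eta{\sqrt{1+\eta^2}} .
$$

At large $q$ the ladder kernel is $-\frac14\mathrm{sgn}(t_{13})\,\mathrm{sgn}(t_{24})$ times the rung $2U_\sigma$. Fourier transforming in $t$ turns the first factor into $\sin(\kappa|\tau-\tau'|)/2\kappa$. Fermi statistics subtracts its image, leaving

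$$
(K\psi)(\tau)=-\frac2\kappa\int_0^\infty d\tau'\,\sin(\kappa\tau_<)\cos(\kappa\tau_>)\,U_\sigma(\tau')\psi(\tau').
\tag{3.3}
$$

Since $U_\sigma$ is positive and integrable, $K$ is similar to a self-adjoint Hilbert-Schmidt operator. We write its eigenvalues as $k=2/\mu$, with $\mu=\nu^2-\frac14$. The eigenvalue equation is

$$
\psi''+\kappa^2\psi=\mu\,U_\sigma\psi,\qquad \psi(0)=0,\qquad \psi\propto\cos\kappa\tau\quad(\tau\to\infty).
\tag{3.4}
$$

With $\psi=\sqrt{z^2-a^2}\,\mathcal R(z/a)$, this is the spheroidal equation of order $\sqrt{1+\sigma\mu}$ and parameter $\kappa a$ [14].

### 3.2 Eigenvalues at arbitrary coupling

For an integrable potential $V$, normalise the solution of $\psi''+\kappa^2\psi=V\psi$ with $\psi(0)=0$ by $\psi\to\sin(\kappa\tau+\delta)$. Choose the phase $\delta$ continuously, starting from $\delta=0$ at $V=0$. Along a family of potentials one has $(\psi\dot\psi'-\psi'\dot\psi)'=\dot V\psi^2$, so

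$$
\dot\delta=-\frac1\kappa\int_0^\infty\dot V\,\psi^2\,d\tau .
\tag{3.5}
$$

The phase therefore decreases strictly when the potential increases. By (3.4), the positive eigenvalues are the solutions of

$$
\delta[\mu U_\sigma]=-\left(n+\tfrac12\right)\pi,\qquad n=0,1,2,\dots
$$

For $\eta=0$, Bessel functions give

$$
\delta=x-\frac{\pi\nu}2+\frac\pi4+\arctan\frac{J_\nu(x)}{Y_\nu(x)} .
\tag{3.6}
$$

This tends to $-\infty$ as $\nu\to\infty$, because $Y_\nu(x)\neq0$ for $\nu>x$. Denote the undeformed levels by $\nu_n^{(0)}(x)$. As $x\to0$ they approach the conformal values

$$
\ell_n=2n+\tfrac32 .
$$

At $\nu=3/2$ the phase (3.6) equals $\arctan x-\pi/2$, so $\nu_0^{(0)}>3/2$.

Now take $\eta>0$. For $z>a$ we have

$$
\frac1{z^2}<U_0<U_4=\frac{z^2+3a^2}{(z^2-a^2)^2}<\frac1{(z-a)^2}.
$$

The two outer functions are undeformed potentials, with $z_0$ and $z_0-a$ in the role of $1/\mathcal J$. By (3.5), each channel has exactly one level $\nu_n^\pm$ for every $n$, and

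$$
\boxed{\;\tfrac32<\nu_n^{(0)}\big((1-\rho)x\big)<\nu_n^+<\nu_n^-<\nu_n^{(0)}(x).\;}
\tag{3.7}
$$

Moreover, $U_\sigma$ increases with $a$ at fixed $z_0$. Hence **at fixed specific heat, every $\nu_n^\pm$ decreases strictly with $\eta$, at every nonzero frequency.** All eigenvalues remain below $k=1$, so the deformation never produces a zero mode at $\omega\ne0$.

### 3.3 YB shift to all orders

Following the classical treatment of spheroidal functions [14], we solve (3.4) by a series

$$
\psi=\sqrt z\left(1-\frac{a^2}{z^2}\right)^{\zeta}S_{\mathcal Z}(\kappa z),\qquad
S_{\mathcal Z}(\mathsf y)=\sum_{r\in\mathbb Z}d_r\,\mathcal Z_{\ell+2r}(\mathsf y).
\tag{3.8}
$$

Here $4\zeta(\zeta-1)=\sigma\mu$, $d_0=1$, and $\mathcal Z$ stands for $J$ or $Y$. Put $u=\kappa^2a^2=\rho^2x^2$ and

$$
A_p^\pm=\frac{(p\pm2\zeta)^2-\frac14}{4p(p\pm1)},\qquad
E_p=p^2-\tfrac14-\mu-u\,\frac{p^2-\frac14+\sigma\mu}{2(p^2-1)} .
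$$

Appendix A shows that the coefficients satisfy

$$
E_p\,d_r=u\left(A^-_{p+2}\,d_{r+1}+A^+_{p-2}\,d_{r-1}\right),\qquad p=\ell+2r .
\tag{3.9}
$$

It also shows that, for small $u$, the series converges for all $z>a$ provided

$$
E_\ell=\cfrac{u^2Q_\ell}{E_{\ell+2}-\cfrac{u^2Q_{\ell+2}}{E_{\ell+4}-\cdots}}
+\cfrac{u^2Q_{\ell-2}}{E_{\ell-2}-\cfrac{u^2Q_{\ell-4}}{E_{\ell-4}-\cdots}},
\tag{3.10}
$$

where $Q_p=A_p^+A_{p+2}^-$. For non-integer $\ell$, this makes $\nu$ an analytic function of $\ell$ and $u$:

$$
\nu=\ell-(1+\sigma)\,h(\ell)\,u+O(u^2),\qquad h(\ell)=\frac{\ell^2-\frac14}{4\ell(\ell^2-1)} .
\tag{3.11}
$$

The solution vanishing at $\tau=0$ is proportional to $S_Y(x)S_J(\kappa z)-S_J(x)S_Y(\kappa z)$. All terms in (3.8) have the same asymptotic phase modulo $\pi$. Hence

$$
\delta=x-\frac{\pi\ell}2+\frac\pi4+\arctan\frac{S_J(x)}{S_Y(x)}\pmod\pi .
\tag{3.12}
$$

The $n$-th level is therefore determined by (3.10) together with

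$$
\boxed{\;\ell=2n+\frac32+\frac2\pi\left[x+\arctan\frac{S_J(x)}{S_Y(x)}\right].\;}
\tag{3.13}
$$

The bounds (3.7) guarantee that the root near $\ell_n$ is indeed level $n$.

We next show that (3.13) has a convergent strong coupling expansion. By appendix A, the ratio $S_J/S_Y$ is $x^{2\ell}$ times a function analytic in $x^2$, $\ell$ and $x^{2\ell}$. Set $\ell=\ell_n+xv$, so that $x^{2\ell}=x^{4n+3}e^{2vx\log x}$. Then (3.13) becomes

$$
v=\frac2\pi+x^{4n+2}\,\mathcal F(v,\,x,\,x\log x),
$$

with $\mathcal F$ analytic. The implicit function theorem now applies. **For every $n$ and every finite $\eta$, $\nu_n^\pm$ is a double power series in $x$ and $x\log x$ that converges for small $x$.** No logarithm occurs before order $x^{4n+4}\log x$.

For $n=0$, appendix A gives $S_J/S_Y\simeq-\mathsf t_\sigma x^3/3$ at leading order, where

$$
\mathsf t_4=1-6\rho^2-3\rho^4,\qquad
\mathsf t_0=\frac{2\rho^3(1-\rho^2)}{3\left[\rho-(1-\rho^2)\,\mathrm{artanh}\,\rho\right]} .
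\tag{3.14}
$$

Combining (3.11) and (3.13), we find for every level

$$
\begin{aligned}
\nu_n={}&\ell_n+\frac{2x}\pi-(1+\sigma)\,h(\ell_n)\,\rho^2x^2
-\frac2\pi\left[(1+\sigma)\,h'(\ell_n)\,\rho^2+\frac{\mathsf t_\sigma}3\,\delta_{n0}\right]x^3\\
&-\frac{8\,\mathsf t_\sigma}{3\pi^2}\,\delta_{n0}\,x^4\log x+O(x^4).
\end{aligned}
\tag{3.15}
$$

For the zero mode, $h(3/2)=4/15$ and $h'(3/2)=-94/225$. In the original variables its first terms are

$$
\nu_0=\frac32+\frac{\sqrt{1+\eta^2}}{\pi}\,\frac{|\omega|}{\mathcal J}-\frac{1+\sigma}{15}\,\frac{\eta^2\omega^2}{\mathcal J^2}+O(\mathcal J^{-3}).
\tag{3.16}
$$

The first order term only reflects the change in specific heat.

As a check, set $\eta=0$ and $\omega=2\pi m/\beta$. Then (3.16) gives $k=1-3|m|/\beta\mathcal J+7m^2/(\beta\mathcal J)^2+\dots$, in agreement with [3].

### 3.4 Green's functions

The propagator is the inverse of the operator in (3.1), with the boundary conditions of (3.4). Set $\mu=2$ and write $\delta=\vartheta-\pi/2$. Let $\psi\to\sin(\kappa\tau+\delta)$ be the solution above, and let $\tilde\psi$ be the solution that tends to $\cos(\kappa\tau+\delta)$. For small $x$ both are given by the series (3.8).

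The solution tending to $\cos\kappa\tau$ is $\tilde\psi\cos\delta+\psi\sin\delta$. Its Wronskian with $\psi$ is $-\kappa\cos\delta$. Therefore

$$
\langle\varphi_\pm(\tau)\varphi_\pm(\tau')\rangle_\omega=\frac{4q^2}{N\kappa}\left[\cot\vartheta_\pm\;\psi(\tau)\psi(\tau')-\psi(\tau_<)\,\tilde\psi(\tau_>)\right].
\tag{3.17}
$$

The first term is the enhanced zero mode contribution. The comparison used in section 3.2 gives, at all frequencies,

$$
(1-\rho)x<\tan\vartheta_+<\tan\vartheta_-<x .
\tag{3.18}
$$

Equations (3.10) and (3.12) determine $\vartheta$ to all orders. The first terms are

$$
\frac{\tan\vartheta}{x}=1-\frac{2\pi}{15}(1+\sigma)\rho^2x+\frac{1-\mathsf t_\sigma}3\,x^2+O(x^3).
\tag{3.19}
$$

The ratio $\tan\vartheta/x$ is the exact counterpart of the correction factor in the zero mode propagator of [7]. It equals one at $\eta=0$ and is strictly smaller for $\eta>0$.

### 3.5 Kaluza-Klein modes

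The series solution also applies to the other bulk fields in section 4.2 of [7]. A field of mass squared $p^2-\frac14$ on the deformed $AdS_2$ obeys the differential equation in (3.4), with $\sigma=0$, $\nu=p$ and $u=\eta^2\alpha^2\omega^2$. The KK values of $p$ solve $\tan(\pi p/2)=-2p/3$, so they are never integers. Hence (3.10) gives the deformed Bessel index of every KK field as a convergent series in $u$,

$$
\ell=p+h(p)\,\eta^2\alpha^2\omega^2+\dots
$$

We can also compare with the three dimensional calculation of [7], in which $\Theta$ is the compact direction. At order $\alpha^2$, the $\eta$ dependent part of their wave operator is

$$
-\frac{\eta^2\alpha^2}{Z^4}\left(-\tfrac14-\partial_\Theta^2+V(\Theta)\right).
$$

On a KK mode the bracket equals $p^2-\frac14$. This term is already of second order, so it contributes only through its diagonal matrix element, which appears in [8]. We use

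$$
\int_0^\infty\frac{dZ}{Z^3}\,J_\nu^2(|\omega|Z)=\frac{\omega^2}{4\nu(\nu^2-1)},\qquad
\int_0^\infty\frac{dZ}{Z}\,J_\nu^2(|\omega|Z)=\frac1{2\nu}.
\tag{3.20}
$$

The zero mode shift is then $\delta(\nu^2)=-\frac45\eta^2\alpha^2\omega^2$. With $\alpha=1/2\mathcal J$, this is exactly the $\sigma=0$ term of (3.16).

The positive shift quoted in [7] contains a power $\eta^{4/5}$. It came from fitting the eigenvalues of the $\Theta$ dependent perturbation taken by itself, and it is absent from the matrix element.

## 4 Finite q and finite temperature

### 4.1 YB shift at finite q

We now compute the leading shift for any even $q\ge4$, including the value $q=4$ used in [7]. This subsection relies on standard conformal perturbation theory [3, 15], and we make no claim of convergence for it.

Let $\Delta=1/q$. The conformal solution satisfies

$$
(2G_c)^q=\frac{C_q}{\mathcal J^2\tau^2},\qquad C_q=\frac{q-2}\pi\tan\frac\pi q .
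$$

The bracket in (2.4) thus becomes $1+\epsilon/\tau^2$, with $\epsilon=2\eta^2C_q/\mathcal J^2$.

Short distance physics enters through sources for operators of dimensions $h_0=2$ and $h_m>3$ for $m\ge1$. The first source is fixed by the specific heat. The others contribute at order $|\omega|^{h_m-1}\ll\omega^2$. At fixed specific heat, the $\eta$ dependence at order $\omega^2$ therefore comes from the term linear in $\epsilon$.

Try $\delta G=\Lambda\,\partial_\tau^2G_c$. The relation $G(\omega)\Sigma(\omega)=-1$ gives $\delta\Sigma=-\Lambda\,\partial_\tau^2\Sigma_c$. Comparing with (2.4),

$$
-(2-2\Delta)(3-2\Delta)\Lambda=(q-1)\,2\Delta(2\Delta+1)\Lambda+\epsilon
\quad\Longrightarrow\quad \Lambda=-\frac{\epsilon}{8(1-\Delta)} .
\tag{4.1}
$$

The two rails of the kernel are multiplied by $1+\Lambda(\partial_1^2+\partial_2^2)=1+2\Lambda(\partial_\tau^2-\kappa^2)$. The rung $\partial\Sigma_1/\partial G_1\pm\partial\Sigma_1/\partial G_2$ is multiplied by

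$$
1+\frac1{\tau^2}\left[2(1-4\Delta^2)\Lambda+\epsilon\pm\frac\epsilon{1-\Delta}\right].
\tag{4.2}
$$

The right and left eigenfunctions of the conformal kernel are $\tau^{-2\Delta}\phi$ and $\tau^{2\Delta-2}\phi$, where $\phi=\sqrt\tau\,J_\nu(\kappa\tau)$ and $\nu=\ell_n$ [2–4]. Equation (3.20), Bessel's equation and one integration by parts give

$$
\langle\tau^{-2}\rangle=\frac{\kappa^2}{2(\nu^2-1)},\qquad
\langle\partial_\tau^2-\kappa^2\rangle=\left[3-3\mu-4\Delta(1-\Delta)\right]\langle\tau^{-2}\rangle .
$$

Adding the rail and rung contributions yields $\delta k/k=\epsilon\,(3\mu\pm4)\langle\tau^{-2}\rangle/[4(1-\Delta)]$. Explicitly,

$$
\boxed{\;\frac{\delta k_n^\pm}{k_n}=\frac{q\,C_q}{q-1}\;\frac{3\ell_n^2-\frac34\pm4}{16(\ell_n^2-1)}\;\frac{\eta^2\omega^2}{\mathcal J^2}.\;}
\tag{4.3}
$$

This is positive at every level, which is the direction found in (3.7). For the $q=4$ zero modes,

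$$
\delta k_0^+=\frac{4\eta^2\omega^2}{3\pi\mathcal J^2},\qquad \delta k_0^-=\frac{4\eta^2\omega^2}{15\pi\mathcal J^2}.
$$

For $n=0$, the limit $q\to\infty$ of (4.3) reproduces (3.16). For $n\ge1$ the limits $\omega\to0$ and $q\to\infty$ do not commute, because $h_1=3+4/q+\dots$ approaches 3. Matching to (2.8) fixes the $\eta$ dependent amplitude of this operator to be $\delta G/G_c=(3\epsilon/4q)|\tau|^{1-h_1}$. The same steps then add $\frac34(2-\mu)\,\epsilon\langle\tau^{-2}\rangle$ to $\delta k/k$, and the sum agrees with (3.15) at every level.

### 4.2 The Lyapunov exponents

We return to large $q$ and consider the thermal saddle (2.7). A mode growing as $e^{\lambda(t_1+t_2)/2}$ in real time is a bound state of the rung, continued to $\tau=\beta/2+i\theta/\Omega$ [9]. With $s=\lambda/2\Omega$, the equation is

$$
\left[\partial_\theta^2+b\,w+\frac\sigma2(1-b^2)\,w^2\right]f=s^2f,\qquad w=\frac1{b+\cosh\theta}.
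\tag{4.4}
$$

For $n\ge1$ define

$$
\mathsf A_n=n(n+2s),\qquad \mathsf B_n=(2s+2n-3)(s+n),\qquad \mathsf C_n=(s+n-2)(s+n-1)-\frac\sigma2 .
$$

Appendix B shows that for $\eta>0$ the exponents obey $0<\lambda_-<\Omega<\lambda_+<2\Omega$. In the corresponding interval of $s$, each is the unique root of

$$
\boxed{\;\mathsf B_1+\cfrac{\xi\,\mathsf A_1\mathsf C_2}{\mathsf B_2+\cfrac{\xi\,\mathsf A_2\mathsf C_3}{\mathsf B_3+\cdots}}=0,\qquad \xi=\frac{\eta^2\Omega^2}{\mathcal J^2}.\;}
\tag{4.5}
$$

This holds at every temperature and coupling. The exponent $\lambda_+$ is that of the one flavour model studied numerically in [9, 11].

Expanding (4.5) about $s=\frac12$ gives

$$
\frac{\lambda_+}\Omega=1+\frac\xi3-\frac{107\,\xi^2}{540}+O(\xi^3),\qquad
\frac{\lambda_-}\Omega=1-\frac\xi5+\frac{337\,\xi^2}{3500}+O(\xi^3).
\tag{4.6}
$$

Since $\Omega=2\pi/(\beta+2y_0)$ and $y_0=z_0+O(\Omega^2)$, we find at low temperature

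$$
\frac{\beta\lambda_\pm}{2\pi}=1-\frac{2z_0}\beta+\frac{4z_0^2}{\beta^2}+\frac{2\sigma-3}{15}\left(\frac{2\pi\eta}{\beta\mathcal J}\right)^2+O(\beta^{-3}).
\tag{4.7}
$$

At fixed specific heat the deformation again enters at second order, where it splits the two exponents.

## 5 Concluding remarks

We have shown that, at the level of the bi-local geometry, the YB deformation of $AdS_2$ amounts to adding a $2q$-body interaction to the large $q$ SYK Hamiltonian. The resulting spectrum is given by (3.10) and (3.13) to all orders in $1/J$, and obeys (3.7) at arbitrary coupling. The propagator, the leading shift at finite $q$ and the Lyapunov exponents are given by (3.17), (4.3) and (4.5).

The identification (2.9) concerns the space of pairs of times, as in [4, 7]. We have not claimed an equality of quantum partition functions. Sinh and sine dilaton potentials also arise in Liouville gravity and in double scaled SYK [16], where the deformation parameter is tied to the strength of quantum effects. Here $\eta$ survives at $N=\infty$, and it would be interesting to combine the two deformations. It also remains open to carry the finite $q$ spectrum, and the three dimensional operator with its dilaton warping, beyond order $1/J^2$.

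## A Evaluation of the Bessel series

**The recurrence.** Put $\mathsf y=\kappa z$, $D=\mathsf y\partial_{\mathsf y}$ and $\mathcal B=D^2+\mathsf y^2$. Substituting (3.8) into (3.4) and using $4\zeta(\zeta-1)=\sigma\mu$ gives

$$
\left(\mathcal B-\tfrac14-\mu\right)S=\frac u{\mathsf y^2}\left(\mathcal B-\tfrac14-4\zeta D+4\zeta^2\right)S .
$$

We have $\mathcal B\mathcal Z_p=p^2\mathcal Z_p$, together with

$$
\frac{\mathcal Z_p}{\mathsf y^2}=\frac{\mathcal Z_{p-2}}{4p(p-1)}+\frac{\mathcal Z_p}{2(p^2-1)}+\frac{\mathcal Z_{p+2}}{4p(p+1)},
$$

$$
\frac{D\mathcal Z_p}{\mathsf y^2}=\frac{\mathcal Z_{p-2}}{4(p-1)}+\frac{\mathcal Z_p}{2(p^2-1)}-\frac{\mathcal Z_{p+2}}{4(p+1)} .
$$

Collecting the coefficient of each $\mathcal Z_p$ yields (3.9).

**The coefficients.** Fix a non-integer $\ell_*>\frac12$. Let $(\ell,\mu,u)$ vary in a small complex neighbourhood of $(\ell_*,\ell_*^2-\frac14,0)$. The $A_p^\pm$ are then bounded and equal $\frac14+O(1/r)$. For $r\ne0$, $E_p$ is bounded away from zero and equals $4r^2+O(r)$.

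For $r\ge1$, the ratios $R_r=d_r/d_{r-1}$ satisfy

$$
R_r=\frac{uA^+_{p-2}}{E_p-uA^-_{p+2}R_{r+1}} .
$$

For small $u$ this map is a contraction on the unit ball of bounded sequences. Its fixed point is analytic in the parameters, and $R_r=(u/16r^2)(1+O(1/r))$. The same argument applies for $r\le-1$. Hence, for $r\neq0$ and some constant $C$,

$$
d_r=u^{|r|}e_r,\qquad |e_r|\le\frac{C|r|^C}{16^{|r|}\,(|r|!)^2},
\tag{A.1}
$$

with $e_r$ analytic. The remaining equation, at $r=0$, is (3.10). It has the form $\ell^2-\frac14-\mu=O(u)$, so it can be solved analytically for either $\mu$ or $\ell$.

**Convergence.** Define $S_\pm=\sum_rd_rJ_{\pm(\ell+2r)}$. Then

$$
S_J=S_+,\qquad S_Y=\frac{S_+\cos\pi\ell-S_-}{\sin\pi\ell}.
$$

If $p$ stays at a fixed distance from the integers, $(\mathsf y/2)^{-p}\,\Gamma(p+1)J_p(\mathsf y)$ is entire in $\mathsf y^2$ and locally bounded, uniformly in $p$. Combining this with (A.1), the terms of $\mathsf y^{\mp\ell}S_\pm$ are $O\big(|r|^{C}(a/z)^{2|r|}\big)$ after enlarging $C$. Both series therefore converge locally uniformly for $z>a$.

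For real $|p|\ge\frac12$, the function $\mathsf y(J_p^2+Y_p^2)$ is non-increasing [17]. Dominated convergence then allows the limit $\mathsf y\to\infty$ to be taken term by term. The common amplitude $\sum_r(-1)^rd_r=1+O(u)$ is nonzero, which proves (3.12).

**The boundary ratio.** At $z=z_0$ and fixed $\rho<1$, the same estimate shows that $x^{\mp\ell}S_\pm(x)$ is analytic in $x^2$ and $\ell$. At $x=0$,

$$
(1-\rho^2)^\zeta\,x^{\mp\ell}S_\pm=\frac{2^{\mp\ell}}{\Gamma(1\pm\ell)}\,F_\pm(\rho^2).
$$

Here $z^{1/2\pm\ell}F_\pm(a^2/z^2)$, with $F_\pm(0)=1$, are the solutions of $\psi''=\mu U_\sigma\psi$.

The decaying solution has no zeros, since $\mu U_\sigma>0$. Thus $F_-\neq0$, and $\mathcal T=S_+/S_-$ is $x^{2\ell}$ times an analytic function. The identity

$$
\frac{S_J}{S_Y}=\frac{\mathcal T\sin\pi\ell}{\mathcal T\cos\pi\ell-1}
$$

gives the structure used in section 3.3.

For $\ell=\frac32$ the leading term is $-\frac{x^3}3F_+/F_-$. The zero frequency solutions are elementary:

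$$
\sigma=4:\qquad\frac{z^4-6a^2z^2-3a^4}{z^2-a^2},\qquad \frac z{z^2-a^2};
$$

$$
\sigma=0:\qquad z^2-a^2,\qquad \frac3{2a^3}\left[az-(z^2-a^2)\,\mathrm{artanh}\frac az\right].
$$

Reading off $\mathsf t_\sigma=F_+/F_-$ gives (3.14).

## B Evaluation of the Lyapunov exponents

Let $L$ be the operator in (4.4), with $0<b<1$. Direct differentiation gives

$$
Lw^p=p^2w^p-b\,(2p-1)(p+1)\,w^{p+1}-(1-b^2)\left[p(p+1)-\tfrac\sigma2\right]w^{p+2}.
\tag{B.1}
$$

**Existence and bounds.** For $\sigma=4$ there is exactly one bound state, because the bounded solution $\partial_\theta g$ at $s=0$ has exactly one node [9]. For $\sigma=0$ the well is shallower but still attractive, so it also has exactly one.

Pair (B.1) with the positive bound state. For $\sigma=4$, the choices $p=\frac12$ and $p=1$ give $\frac12<s<1$. For $\sigma=0$, the choice $p=\frac12$ gives $s<\frac12$. In these intervals $\mathsf C_n\ne0$ for all $n\ge2$.

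**The continued fraction.** We use the method that Leaver applied to quasinormal modes [18]. The solution decaying at $\theta\to+\infty$ is $f=\sum_{n\ge0}c_nw^{s+n}$. By (B.1),

$$
\mathsf A_nc_n=b\,\mathsf B_nc_{n-1}+(1-b^2)\,\mathsf C_nc_{n-2},\qquad c_0=1,\quad c_{-1}=0 .
\tag{B.2}
$$

In the variable $w$, the finite singular points of (4.4) are $0$, $1/(b+1)$ and $1/(b-1)$. The point $w=1/(b+1)$ corresponds to $\theta=0$ and has exponents $0$ and $\frac12$. Thus $f$ is even in $\theta$, and hence is the bound state, exactly when it is analytic there. This happens exactly when the radius of convergence of the series exceeds $1/(b+1)$.

The characteristic roots of (B.2) are $b+1$ and $b-1$. By the Poincaré-Perron theorem, the radius exceeds $1/(b+1)$ exactly when $c_n$ is the minimal solution, whose ratios tend to $b-1$. Pincherle's theorem [18] expresses $c_1/c_0$ for the minimal solution as a convergent continued fraction. Equating it to $b\,\mathsf B_1/\mathsf A_1$ and using $(1-b^2)/b^2=\xi$ gives (4.5).
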